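\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide,amssymb,enumitem}

\newcommand\RR{\mathbb{R}}
\newcommand\E{\mathcal{E}}
\newcommand\G{\mathcal{G}}
\newcommand\K{\mathcal{K}}
\newcommand\M{\mathcal{M}}
\newcommand\W{\mathcal{W}}
\newcommand\Y{\mathcal{Y}}
\newcommand\Z{\mathcal{Z}}
\newcommand\pa{\partial}
\newcommand\wt{\widetilde}
\newcommand\one{\mathbf{1}}
\newcommand\jp[1]{\langle #1\rangle}
\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}
\newcommand\be{\begin{equation}}
\newcommand\ee{\end{equation}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Complete asymptotics of the minimal mass solution for gKdV]
{Complete asymptotics for the minimal mass blow up solution of the critical gKdV equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

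\begin{document}

\begin{abstract}
We expand the minimal mass blow up solution $S$ of the critical generalized KdV equation to all orders.
The expansions cover the whole real line, can be differentiated any number of times, and are uniform on every
time interval $(0,T]$. Denote by $Q$ the ground state.

First, for $x\leq-\frac1t-1$, the tail of $S$ has a full expansion in powers of $t$ and $|x|^{-1}$, which starts as
\[
S(t,x)=-\frac12\|Q\|_{L^1}|x|^{-\frac32}\left(1+\frac{15\pi}4|x|^{-2}-\frac{105}8\,t|x|^{-3}+O(|x|^{-4})\right).
\]
Thus the optimal relative error in the tail law of Combet and Martel is $|x|^{-2}$, where $|x|^{-1/21}$ was known.
Second, we find the exact behavior on the right, where only exponential upper bounds were available.
In particular, for every $t>0$, as $x\to+\infty$,
\[
S(t,x)\sim\frac{12^{1/4}e^{1-\pi}}{\sqrt{3t}}\exp\left(-\frac2{27t^2}\left[(4+3tx)^{\frac32}+9tx+8\right]\right).
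\]
We also show that the universal constant $c_0$ in the position of the bubble equals $\pi-1$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The critical (gKdV) equation and its minimal mass solution}

This paper is about the quintic, or mass critical, generalized Korteweg--de Vries equation
\be\label{kdv}
\mathrm{(gKdV)}\qquad u_t+(u_{xx}+u^5)_x=0,\qquad x\in\RR.
\ee
Its $H^1$ solutions, constructed locally in time in~\cite{KPV}, preserve the mass $\int u^2$ and the energy
$E(u)=\frac12\int u_x^2-\frac16\int u^6$. The ground state
\[
Q(x)=3^{\frac14}\cosh^{-\frac12}(2x),\qquad Q''+Q^5=Q,\qquad E(Q)=0,
\]
generates the traveling wave $Q(x-t)$. Its mass is the threshold for blow up: by the sharp inequality of
Weinstein~\cite{W}, all $H^1$ solutions of smaller mass are global.

Martel, Merle and Rapha\"el~\cite{MMR1} classified the solutions that start close to $Q$ and decay on the right.
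Further blow up rates arise when the soliton moves on a prescribed background; see~\cite{MMR3} and the recent
works~\cite{Ma,MP}. At the threshold, it is shown in~\cite{MMR2} that there is exactly one blow up solution $S$,
up to symmetries. This solution also describes how nearby solutions leave the family of solitons, and it is the
building block of the multi-bubble solutions of~\cite{CM2}. Unlike its counterpart for the nonlinear Schr\"odinger
equation, it is not given by any known formula.

\subsection{Previous results on the asymptotics of $S$}

Throughout the paper, we write
\[
y=\frac1t\left(x+\frac1t\right),\qquad \alpha=\frac12\|Q\|_{L^1}.
\]
The best description of $S$ known so far is due to Combet and Martel~\cite{CM1}. We state it together with the
existence result of~\cite{MMR2}.

\begin{theorem}[\cite{MMR2,CM1}]\label{th:old}
There exist a solution $S$ of~\eqref{kdv} on $(0,+\infty)$, a constant $c_0\in\RR$ and functions
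$Q_k\in\mathcal S(\RR)$, with $Q_0=Q$, such that the following holds for every $m\geq0$.
\begin{enumerate}[label=\emph{(\roman*)}]
\item $S\in\mathcal C((0,+\infty),H^m)$ and $\|S(t)\|_{L^2}=\|Q\|_{L^2}$.
\item As $t\downarrow0$,
\be\label{old:time}
\Big\|\pa_x^mS(t)-\sum_{k=0}^{[m/2]}t^{2k-m-\frac12}Q_k^{(m-k)}(y+c_0)\Big\|_{L^2_x}\to0.
\ee
\item There exist $T_0,\gamma_m>0$ such that, for $0<t\leq T_0$ and $x\geq-\frac1t$,
\be\label{old:right}
|\pa_x^mS(t,x)|\lesssim t^{-\frac12-m}e^{-\gamma_my}.
\ee
\item For $0<t\leq T_0$ and $x\leq-\frac1t-1$,
\be\label{old:left}
S(t,x)=-\alpha|x|^{-\frac32}+O\big(|x|^{-\frac32-\frac1{21}}\big),\qquad|\pa_x^mS(t,x)|\lesssim|x|^{-\frac32-m}.
\ee
\end{enumerate}
\end{theorem}

Combet and Martel point out that the exponent $\frac1{21}$ should not be optimal. In~\cite{CM2} they explain that it
limits the rate of convergence of their multi-bubble solutions, and that a significant gain seems difficult.
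Our proofs use (i)--(iii), and do not use (iv).

\subsection{Main results}

Fix a smooth function $\zeta$ with $\zeta=1$ on $(-\infty,-1]$ and $\zeta=0$ on $[0,+\infty)$.
The first result gives a single approximation of $S$ which is accurate, to any prescribed order, in all Sobolev
norms.

\begin{theorem}[Time asymptotics]\label{th:time}
There exist real numbers $(a_{j,k})_{j,k\geq0}$ and functions $Y_k\in\mathcal S(\RR)$, with $Y_0=Q(\cdot+c_0)$,
with the following property. Set
\be\label{def:UV}
U_n(t,x)=\sum_{3j+2k\leq n}a_{j,k}\,t^j|x|^{-\frac32-3j-2k},\qquad
V_N(t,x)=\sum_{k=0}^Nt^{2k-\frac12}Y_k(y)+\zeta(y)U_{2N}(t,x).
\ee
Then, for all $T>0$, $N,m\geq0$ and $t\in(0,T]$,
\be\label{main:time}
\|\pa_x^m(S-V_N)(t)\|_{L^2}\lesssim t^{2N+2-m}.
\ee
Moreover,
\be\label{main:const}
c_0=\pi-1,\qquad a_{0,0}=-\alpha,\qquad a_{0,1}=-\frac{15\pi}4\alpha,\qquad a_{1,0}=\frac{105}8\alpha.
\ee
\end{theorem}

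To describe $S$ on the right, we define for $x\geq-\frac1t$
\be\label{def:kappa}
D=\sqrt{4+3tx}\geq1,\qquad\kappa=\frac{2+D}{3t}\geq\frac1t,\qquad
\sigma=2\kappa^2(t\kappa-1)=\frac{2(D^3+9tx+8)}{27t^2}.
\ee

\begin{theorem}[Space asymptotics]\label{th:space}
Let $T>0$ be arbitrary. The following holds for all $t\in(0,T]$.
\begin{enumerate}[label=\emph{(\roman*)}]
\item \emph{Expansion on the left.} For all $n,m\geq0$ and $x\leq-\frac1t$,
\be\label{main:left}
\left|\pa_x^m\left(S-t^{-\frac12}Q(y+c_0)-U_n\right)\right|\lesssim|x|^{-\frac52-n-m}+t^{\frac32-m}e^{-|y|/2}.
\ee
In particular, for $x\leq-\frac1t-1$,
\be\label{main:left2}
S(t,x)=-\alpha|x|^{-\frac32}\left(1+\frac{15\pi}4|x|^{-2}-\frac{105}8\,t|x|^{-3}+O(|x|^{-4})\right).
\ee
\item \emph{Expansion on the right.} For all $x\geq-\frac1t$,
\be\label{main:right}
S(t,x)=\sqrt{\frac\kappa D}\;Q(\sigma+c_0)\left(1+O(\kappa^{-2})\right).
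\ee
There exist polynomials $\varphi_j$, independent of $T$, with $\varphi_0=12^{1/4}e^{-c_0}$, such that the functions
\be\label{def:A}
A_N(t,x)=\sqrt{\frac\kappa D}\;e^{-\sigma}\sum_{j=0}^N\kappa^{-2j}\varphi_j(D^{-1})
\ee
satisfy, for all $N,m\geq0$ and $x\geq-\frac1t$,
\be\label{main:right2}
|\pa_x^m(S-A_N)|\lesssim\sqrt{\frac\kappa D}\;\kappa^me^{-\sigma}\left(\kappa^{-2N-2}+e^{-3\sigma}\right).
\ee
\end{enumerate}
\end{theorem}

\noindent\emph{Comments on the results.}

\smallskip

\emph{1.} By~\eqref{main:left2}, the exponent $\frac1{21}$ in~\eqref{old:left} can be replaced by $2$ and by no larger
number. Estimate~\eqref{main:left} also gives an equivalent of every derivative of the tail, and it covers the gap
$-\frac1t-1\leq x\leq-\frac1t$ in which the soliton turns into the tail. No smallness of $t$ is required.
The coefficients $a_{j,k}$ with $j\geq1$ are given by the recursion~\eqref{rec:a}. In particular,
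$|a_{j,0}|=\alpha\Gamma(3j+\frac32)/(j!\,\Gamma(\frac32))$, so the double series diverges at every point.

\smallskip

\emph{2.} The error in~\eqref{main:right} is a relative one. It tends to zero both as $t\downarrow0$ and as
$x\to+\infty$. Near the bubble, $\sigma\approx y$ and we recover the soliton. Far from it,
$\sigma\sim\frac2{3\sqrt{3t}}x^{3/2}$, which is the decay rate of the fundamental solution of the Airy equation, and
we obtain the equivalent stated in the abstract. The function $\kappa$ has a simple meaning. At time $1/\kappa$, the
bubble is located near $-\kappa$ and its right tail decays like $e^{-\kappa x}$. This tail is carried along the ray
$x=-\kappa+3\kappa^2(t-\frac1\kappa)$, and $\kappa(t,x)$ labels the ray through $(t,x)$.
Persistence of upper bounds of the form $e^{-ax^{3/2}}$ for general solutions is studied in~\cite{ILP}.

\smallskip

\emph{3.} The value of $c_0$ was not determined in~\cite{MMR2,CM1}. By the relation $c_0=-\beta_3/3$ of~\cite{CM1},
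it also gives the cubic coefficient $\beta_3=3(1-\pi)$ in the modulation law $b_s+2b^2+\beta_3b^3+\cdots=0$
of that paper.

\smallskip

\emph{4.} The implicit constants depend on $T$. Our results do not decide whether $S(t)$ scatters as $t\to+\infty$.
To our knowledge, this question from~\cite{MMR2} remains open.

\subsection{Strategy and outline of the proofs}

In~\cite{CM1}, the size of the tail is read from the conservation of mass, which only detects its leading term.
Here we build the whole tail first and then show that $S$ must follow it.

In Section~\ref{s:prof}, we deduce from~\eqref{old:time} an expansion of $S$ near the bubble. Its profiles behave like
polynomials on the left, as observed in~\cite{CM1}, and like polynomials times $e^{-y}$ on the right.
We resum these two families into a formal power series solution on the left and a WKB solution of the Airy
equation on the right. On each side there is exactly one free constant at each order, which makes the matching possible.
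Formal matched asymptotics for the self-similar solutions of the supercritical equation can be found in~\cite{CKCKK}.

In Section~\ref{s:time}, we compare $S$ with $V_N$. The only singular term in the $L^2$ estimate of $S-V_N$ is
localized on the bubble, where the difference is already known to be very small. Weights are then added by induction.
The idea of correcting a formal series by a Schwartz function goes back to Bondareva and Shubin for the Cauchy problem
of the KdV equation; see~\cite{KPST}.

In Section~\ref{s:right}, we use Kato's exponential weights $e^{\mu x}$ from~\cite{Kato}. The point is to obtain
estimates that are sharp and uniform as $\mu\to+\infty$, so that we can take $\mu=\kappa(t,x)$ at each point.
The constants~\eqref{main:const} are computed in Section~\ref{s:const}.

\subsection{Notation}

We set $\tau=t^2$, $\jp x=(1+x^2)^{1/2}$ and
\[
\Lambda f=\tfrac12f+yf',\qquad Lf=-f''+f-5Q^4f,\qquad\E(u)=u_t+(u_{xx}+u^5)_x.
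\]
Recall that $L\Lambda Q=-2Q$, $(Q,\Lambda Q)=0$ and $\int\Lambda Q=-\alpha$, where $(\cdot,\cdot)$ is the $L^2$
scalar product.
From now on $T>0$ is fixed and $t\in(0,T]$. Implicit constants may depend on $T$ and on the integers $N,m,p,\dots$
under consideration, but never on $t$ or $x$.
We write $f\in\Y_n^\pm$ if each derivative of $f$ is $O(|y|^Ce^{-n|y|})$ as $y\to\pm\infty$, for some $C$.

If $\omega$ is one of the weights $1$, $\jp x^\beta$, $e^{\mu x}$, if $0<\vartheta<1$ and if $M\geq m/(1-\vartheta)$, then
\be\label{interp}
\|\omega^\vartheta f\|_{H^m}\leq C(\omega,\vartheta,M)\,\|\omega f\|_{L^2}^\vartheta\|f\|_{H^M}^{1-\vartheta}.
\ee
This follows from the usual interpolation inequality on unit intervals and H\"older's inequality.

\section{Profiles at any order}\label{s:prof}

\subsection{Rescaled equation and first bounds}

Since $\pa_ty=-y/t-t^{-3}$, a function $u(t,x)=t^{-1/2}w(t,y)$ satisfies
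\be\label{def:G}
\E(u)=t^{-\frac72}\G(w),\qquad\G(w)=t^3w_t-t^2\Lambda w+(w_{yy}-w+w^5)_y.
\ee
Define $W$ by $S(t,x)=t^{-1/2}W(t,y)$, so that $\G(W)=0$. Let $W_k$ be the solution of $W_k^{(k)}=Q_k(\cdot+c_0)$ that
decays rapidly at $+\infty$. There is a polynomial $\Pi_k$ of degree less than $k$, with $\Pi_0=0$, such that $W_k-\Pi_k$
and its derivatives decay rapidly at $-\infty$. We set
\[
Y_k=W_k-\zeta\Pi_k\in\mathcal S(\RR),\qquad\W_N=\sum_{k=0}^Nt^{2k}W_k.
\]
With this notation,~\eqref{old:time} reads
\be\label{old:W}
\|\pa_y^m(W-\W_{[m/2]})\|_{L^2_y}=o(t^m)\quad\text{as }t\downarrow0.
\ee

\begin{lemma}\label{le:first}
Let $m\geq0$. For all $\mu>0$, we have $e^{\mu x}S\in\mathcal C^1((0,+\infty),H^m)$.
Moreover, there exists $\gamma>0$ such that, for $t\in(0,T]$ and $y\in\RR$,
\begin{gather}
\|W(t)\|_{H^m}\lesssim1,\qquad|\pa_y^mW|\lesssim\min(1,e^{-\gamma y}),\label{W1}\\
|W|\lesssim e^{-|y|}+t^{\frac12},\qquad|W_y|\lesssim e^{-|y|}+t^{\frac32}.\label{W2}
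\end{gather}
\end{lemma}

\begin{proof}
By~\eqref{old:right}, $e^{2\mu x}S(t_0)\in L^2$ for all small $t_0$. For $\delta>0$, let
$\psi=e^{4\mu x}/(1+\delta e^{4\mu x})$. Then $0\leq\psi'\leq C\psi$ and $|\psi'''|\leq C\psi$, uniformly in $\delta$.
On $[t_0,T]$, Kato's identity gives
\[
\frac d{dt}\int\psi S^2=-3\int\psi'S_x^2+\int\psi'''S^2+\frac53\int\psi'S^6\leq C(\mu,t_0,T)\int\psi S^2.
\]
Letting $\delta\to0$, we see that $e^{2\mu x}S$ is bounded in $L^2$ on $[t_0,T]$. By~\eqref{interp}, $e^{\mu x}S$ is
continuous with values in every $H^m$, and by the equation it is of class $\mathcal C^1$.

For small $t$, \eqref{W1} follows from~\eqref{old:W} and~\eqref{old:right}. On a compact subinterval of $(0,T]$, it
follows from the first part with $\mu=1$. Finally,~\eqref{old:W} yields $\|\pa_y^j(W-W_0)\|_{L^2}\lesssim t^j$ for
$j=0,1,2$. This implies~\eqref{W2}, because $\|f\|_{L^\infty}^2\leq\|f\|_{L^2}\|f'\|_{L^2}$.
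\end{proof}

\subsection{Expansion near the bubble}

We write $[W^5]_k=\sum_{i_1+\cdots+i_5=k}W_{i_1}\cdots W_{i_5}$.
An estimate of the type~\eqref{local} below also appears in~\cite{CM2}.

\begin{lemma}\label{le:inner}
For all $N,m\geq0$, there exists $C>0$ such that
\be\label{local}
|\pa_y^m(W-\W_N)|\lesssim t^{2N+2}\jp y^C\qquad\text{for all }y\in\RR.
\ee
For all $k\geq1$,
\be\label{rec:W}
\big(W_k''-W_k+[W^5]_k\big)'=(\Lambda-2k+2)W_{k-1}.
\ee
The polynomials $\Pi_k$ also satisfy~\eqref{rec:W}, and $W_k-\Pi_k\in\Y_1^-$.
Finally, there exist polynomials $q_k$ such that $W_k-q_ke^{-y}\in\Y_5^+$. They satisfy $q_0=12^{1/4}e^{-c_0}$ and
\be\label{rec:q}
(\pa_y^3-\pa_y)(q_ke^{-y})=(\Lambda-2k+2)(q_{k-1}e^{-y}).
\ee
\end{lemma}

\begin{proof}
Take $n\geq2N+2$ with $2n>m$, and let $\Delta=W-\W_n$. By~\eqref{old:W}, $\|\pa_y^{2n}\Delta\|_{L^2}\lesssim t^{2n}$.
By~\eqref{W1}, all derivatives of $\Delta$ decay rapidly at $+\infty$, uniformly in $t$. Hence
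\[
\int_0^{\infty}\jp y^{2n}|\pa_y^{2n}\Delta|\lesssim\|\pa_y^{2n}\Delta\|_{L^2}^{\frac12}
\|\jp y^{4n+2}\pa_y^{2n}\Delta\|_{L^2(0,\infty)}^{\frac12}\lesssim t^n.
\]
Integrating $2n-m$ times from $+\infty$, we get $|\pa_y^m\Delta|\lesssim t^n\jp y^{2n}$, and~\eqref{local} follows.

For fixed $y$, \eqref{local} and $\G(W)=0$ show that $t^3W_t$ has an asymptotic expansion in powers of $t^2$.
By integration in $t$, this expansion is the one obtained by differentiating that of $W$ term by term.
Identifying the coefficients of $t^{2k}$ in $\G(W)=0$ gives~\eqref{rec:W}.

A polynomial that tends to zero at $-\infty$ vanishes, so the $\Pi_k$ satisfy~\eqref{rec:W}.
Assume that $W_i-\Pi_i\in\Y_1^-$ for $i<k$, which is true for $k=1$. The function $W_k$ enters $[W^5]_k$ only through
$5W_0^4W_k$, so $[W^5]_k-[\Pi^5]_k\in\Y_1^-$. Subtracting the two equations and integrating from $-\infty$, we find
$(\pa_y^2-1)(W_k-\Pi_k)\in\Y_1^-$. Since $W_k-\Pi_k\to0$ at $-\infty$, variation of constants gives
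$W_k-\Pi_k\in\Y_1^-$.

The same argument at $+\infty$ gives $W_k\in\Y_1^+$ for all $k$, and therefore $[W^5]_k\in\Y_5^+$.
The formula for $Q$ shows that $W_0-q_0e^{-y}\in\Y_5^+$. If $W_{k-1}-q_{k-1}e^{-y}\in\Y_5^+$, then by~\eqref{rec:W} the
function $W_k''-W_k$ is a polynomial times $e^{-y}$, up to an element of $\Y_5^+$. Solving this equation, we obtain
the same form for $W_k$. Identifying the terms in $e^{-y}$ in~\eqref{rec:W} gives~\eqref{rec:q}.
\end{proof}

\subsection{The profile on the left}

Let $\nu=\nu_{j,k}=\frac32+3j+2k$. Given any numbers $(a_{0,k})_{k\geq0}$, we define the other coefficients by
\be\label{rec:a}
(j+1)a_{j+1,k}=-\nu(\nu+1)(\nu+2)\,a_{j,k}
-(\nu+2)\sum_{\substack{j_1+\cdots+j_5=j\\k_1+\cdots+k_5=k-2}}a_{j_1,k_1}\cdots a_{j_5,k_5}.
\ee
On $x<0$, the function $\E(U_n)$ is a finite combination of the monomials $t^j|x|^{-\nu_{j,k}-3}$, and~\eqref{rec:a}
cancels all those with $3j+2k\leq n-3$. Thus
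\be\label{res:U}
|\pa_x^m\E(U_n)|\lesssim|x|^{-\frac52-n-m}\qquad\text{for }x\leq-\tfrac1t.
\ee

\begin{lemma}[Matching on the left]\label{le:left}
The numbers $a_{0,k}$ can be chosen so that, for every $N$, the function
$r_N=t^{1/2}U_{2N}-\sum_{k\leq N}t^{2k}\Pi_k$, written in the variables $(t,y)$, satisfies
\be\label{match:left}
|(t\pa_t)^l\pa_y^mr_N|\lesssim t^{2N+2}\jp y^N\qquad\text{for }y\leq0,\ l\in\{0,1\},\ m\geq0.
\ee
With this choice,
\be\label{Pi12}
\Pi_1=a_{0,0},\qquad\Pi_2=\tfrac32a_{0,0}\,y+a_{0,1}.
\ee
\end{lemma}

\begin{proof}
Since $|x|=t^{-1}(1-\tau y)$, we have
\be\label{monomial}
t^{\frac12}\,t^j|x|^{-\nu_{j,k}}=\tau^{1+2j+k}(1-\tau y)^{-\nu_{j,k}}.
\ee
So the coefficient of $\tau^i$ in the Taylor expansion of $t^{1/2}U_n$ is a polynomial $\wt\Pi_i(y)$, which does not
depend on $n$ once $n\geq2i$, and $\wt\Pi_0=0$. By~\eqref{res:U}, $\G(t^{1/2}U_n)=O(t^n)$ for each fixed $y\leq0$.
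Letting $n\to\infty$, we see that the $\wt\Pi_i$ satisfy~\eqref{rec:W}.

By~\eqref{rec:a}, $a_{j,k}$ depends only on $a_{0,0},\dots,a_{0,k}$. By~\eqref{monomial}, the number $a_{0,k}$ therefore
has no effect on $\wt\Pi_0,\dots,\wt\Pi_k$, and it enters $\wt\Pi_{k+1}$ as an additive constant.
Assume that $\wt\Pi_i=\Pi_i$ for $i\leq k$. As $\Pi_0=0$, the expression $[\Pi^5]_{k+1}$ does not involve $\Pi_{k+1}$.
Hence~\eqref{rec:W} shows that the polynomial $\wt\Pi_{k+1}-\Pi_{k+1}$ is annihilated by $\pa_y^3-\pa_y$.
It is thus a constant, and exactly one choice of $a_{0,k}$ makes it vanish.

By induction, $\wt\Pi_i=\Pi_i$ for all $i$, which contains~\eqref{Pi12}. Estimate~\eqref{match:left} is then Taylor's
formula for the functions $s\mapsto(1-s)^{-\nu}$ on $s=\tau y\leq0$.
\end{proof}

\subsection{The profile on the right}

From~\eqref{def:kappa}, we have $D=3t\kappa-2$, $x=3t\kappa^2-4\kappa$ and $\sigma=\kappa x-t\kappa^3+2\kappa^2$.
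Differentiating,
\be\label{eikonal}
\kappa_x=\frac1{2D},\qquad\kappa_t+3\kappa^2\kappa_x=0,\qquad\sigma_x=\kappa,\qquad\sigma_t=-\kappa^3.
\ee
In the variables $(t,y)$, we have $D=\sqrt{1+3\tau y}$, $\sigma(t,0)=0$ and $\pa_y\sigma=t\kappa=(2+D)/3$. Therefore,
\be\label{sigma}
1\leq t\kappa\leq1+\tfrac12\tau y,\qquad0\leq\sigma-y\leq\tfrac14\tau y^2\qquad\text{for }y\geq0.
\ee
The matching takes place in the region
\[
\Z=\{0\leq y\leq2t^{-\frac12}\},\qquad\text{where}\quad t\kappa\simeq D\simeq1\quad\text{and}\quad e^{-\sigma}\simeq e^{-y}.
\]

\begin{lemma}[Matching on the right]\label{le:right}
We have $\deg q_k\leq2k$. There exist polynomials $\varphi_j$, with $\varphi_0=q_0$, such that the functions $A_N$
of~\eqref{def:A} satisfy, for all $m\geq0$ and $l\in\{0,1\}$,
\begin{alignat}{2}
|\pa_x^m(\pa_t+\pa_x^3)A_N|&\lesssim\kappa^{m-2N-\frac12}e^{-\sigma}&\qquad&\text{for }y\geq0,\label{res:A}\\
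\Big|(t\pa_t)^l\pa_y^m\Big(t^{\frac12}A_N-\sum_{k=0}^Nt^{2k}q_ke^{-y}\Big)\Big|&\lesssim t^{N+1}e^{-y}&&\text{in }\Z.
\label{match:right}
\end{alignat}
\end{lemma}

\begin{proof}
\textbf{Step 1.} By~\eqref{eikonal}, for any function $B$,
\begin{gather*}
(\pa_t+\pa_x^3)(e^{-\sigma}B)=e^{-\sigma}(\mathcal TB+\mathcal RB+\pa_x^3B),\\
\mathcal T=\pa_t+3\kappa^2\pa_x+3\kappa\kappa_x,\qquad\mathcal R=-3\kappa\pa_x^2-3\kappa_x\pa_x-\kappa_{xx}.
\end{gather*}
For real numbers $a,b$, a direct computation gives
\be\label{calculus}
\pa_x(\kappa^aD^{-b})=\tfrac12\kappa^{a-1}D^{-b-1}(a-b-2bD^{-1}),\qquad
\mathcal T(\kappa^aD^{-b})=3(\tfrac12-b)\kappa^{a+1}D^{-b-1}.
\ee
Let $\M_j$ be the space of functions $\kappa^{\frac12-2j}D^{-\frac12}\varphi(D^{-1})$, with $\varphi$ a polynomial.
By~\eqref{calculus}, $\mathcal T$ maps $\M_j$ onto $\kappa D^{-2}\M_j$, and its kernel corresponds to constant $\varphi$.
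Moreover, $\mathcal R\M_j\subset\kappa D^{-2}\M_{j+1}$ and $\pa_x^3\M_j\subset\kappa D^{-2}\M_{j+2}$.
We can thus solve successively
\[
\mathcal TB_j=-\mathcal RB_{j-1}-\pa_x^3B_{j-2},\qquad B_j\in\M_j,\qquad B_{-1}=B_{-2}=0.
\]
This defines $\varphi_j$ up to an additive constant at each step. For $A_N=e^{-\sigma}\sum_{j\leq N}B_j$, we find
\[
(\pa_t+\pa_x^3)A_N\in e^{-\sigma}\kappa D^{-2}(\M_{N+1}+\M_{N+2}).
\]
Since $\kappa\geq1/T$, \eqref{calculus} also gives
\be\label{symbol}
|\pa_x^m(\kappa^aD^{-b}e^{-\sigma})|\lesssim\kappa^{a+m}D^{-b}e^{-\sigma},
\ee
and~\eqref{res:A} follows.

\textbf{Step 2.} The quantities $D$ and $t\kappa$ are smooth functions of $\tau y$, and $\sigma-y$ is the product of
$\tau y^2$ and a smooth function of $\tau y$. Hence
\[
t^{\frac12}e^yA_N=e^{y-\sigma}\sum_{j=0}^N\tau^j(t\kappa)^{\frac12-2j}D^{-\frac12}\varphi_j(D^{-1})
=\Phi_N(\tau,\tau y,\tau y^2),
\]
with $\Phi_N$ smooth on $[0,\infty)^3$. For $k\leq N$, the coefficient of $\tau^k$ in the Taylor expansion of this
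function is a polynomial $\wt q_k(y)$ of degree at most $2k$, independent of $N$. The three arguments of $\Phi_N$ are
bounded in $\Z$, and the class of smooth functions of these arguments is stable under $\pa_y$ and $t\pa_t$.
So the Taylor remainder at order $N$, as well as its derivatives, is $O(\tau^{N+1}\jp y^{2N+2})=O(t^{N+1})$ in $\Z$.

By~\eqref{res:A}, $t^{7/2}(\pa_t+\pa_x^3)A_N=O(\tau^{N+2})$ for each fixed $y\geq0$. Thus the $\wt q_k$
satisfy~\eqref{rec:q}. Choose $\varphi_0=q_0$, so that $\wt q_0=q_0$, and assume that $\wt q_k=q_k$ for $k<j$.
Then $(\wt q_j-q_j)e^{-y}$ is annihilated by $\pa_y^3-\pa_y$, so $\wt q_j-q_j$ is a constant. Adding a constant to
$\varphi_j$ adds the same constant to $\wt q_j$ and leaves the previous $\wt q_k$ unchanged. We can therefore arrange
that $\wt q_j=q_j$, and the lemma follows by induction.
\end{proof}

\section{Time estimates and the tail on the left}\label{s:time}

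In this section, $\rho=|x|+\frac1t$. By the definition of $V_N$,
\be\label{V:inner}
t^{\frac12}V_N=\W_N+\zeta r_N.
\ee
It is clear from~\eqref{def:UV} that $t^{1/2}V_N$ is bounded in every $H^m_y$. Moreover, $t^{1/2}V_N-W_0$ is $O(t)$ in
$L^2_y$, and is $O(t^2)$ in $L^\infty$ together with its $y$-derivatives. In particular, $t^{1/2}V_N$ satisfies~\eqref{W2}.

\subsection{The error of the approximate solution}

\begin{lemma}\label{le:resV}
For all $N,m\geq0$ and $x\in\RR$, we have $|\pa_x^m\E(V_N)|\lesssim\rho^{4+m-N}$.
\end{lemma}

\begin{proof}
By~\eqref{rec:W},
\be\label{res:W}
\G(\W_N)=t^{2N+2}(2N-\Lambda)W_N
+\pa_y\sum_{k=N+1}^{5N}t^{2k}\sum_{\substack{i_1+\cdots+i_5=k\\i_1,\dots,i_5\leq N}}W_{i_1}\cdots W_{i_5}.
\ee
Assume first that $|y|\leq1+\frac1t$, so that $\rho\simeq\frac1t$. All derivatives of $W_k$ are $O(\jp y^k)$, and
$t^{2k}\jp y^k\lesssim t^k$. By~\eqref{res:W}, \eqref{V:inner} and~\eqref{match:left}, we obtain
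$|\pa_y^m\G(t^{1/2}V_N)|\lesssim t^N$. The claim follows from~\eqref{def:G}.

Assume now that $|y|\geq1+\frac1t$. Then $|y|\gtrsim\rho$. By Lemma~\ref{le:inner}, the functions $Y_k$ and their derivatives
are $O(e^{-3|y|/4})$, so their contribution to $\pa_x^m\E(V_N)$ is smaller than any power of $\rho^{-1}$.
What remains is zero if $y>0$. If $y<0$, it is $\pa_x^m\E(U_{2N})$, and we conclude by~\eqref{res:U}, since
$|x|\simeq\rho$ there.
\end{proof}

\subsection{Estimates in weighted Sobolev spaces}

\begin{proposition}\label{pr:left}
Let $m,p\geq0$. For all $N$ large enough, $t\in(0,T]$ and $x\in\RR$,
\[
|\pa_x^m(S-V_N)(t,x)|\lesssim\rho^{-p}.
\]
\end{proposition}

\begin{proof}
Let $z=S-V_N$ and $\Omega=\sum_{i=0}^4S^iV_N^{4-i}$. Then $z_t+z_{xxx}+(\Omega z)_x=-\E(V_N)$.
For any smooth weight $\psi$ that is bounded together with its derivatives,
\be\label{kato}
\frac d{dt}\int\psi z^2=-3\int\psi'z_x^2+\int(\psi'''+\psi'\Omega-\psi\Omega_x)z^2-2\int\psi\,\E(V_N)z.
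\ee
By~\eqref{old:time}, \eqref{W1}, \eqref{W2} and the corresponding bounds on $V_N$, for all $M\geq0$,
\be\label{apriori}
\lim_{t\downarrow0}\|z\|_{L^2}=0,\qquad\|z\|_{H^M}\lesssim t^{-M},\qquad|\Omega|\lesssim t^{-2},\qquad
|\Omega_x|\lesssim1+t^{-3}e^{-|y|}.
\ee
We prove the following statement by induction on $j\geq0$.
\begin{center}
$(\mathrm P_j)$\quad For all $m,p\geq0$, if $N$ is large enough, then $\|\jp x^{j/4}z(t)\|_{H^m}\lesssim t^p$.
\end{center}
By the Sobolev embedding and $\rho\lesssim\jp x/t$, this implies the proposition.

\textbf{Step 1.} By~\eqref{V:inner}, \eqref{local} and~\eqref{match:left},
\[
t^{-3}\int e^{-|y|}z^2\,dx=t^{-3}\int e^{-|y|}(W-\W_N-\zeta r_N)^2\,dy\lesssim t^{4N+1}.
\]
Let $r\geq0$. For $N$ large, \eqref{kato} with $\psi=1$, \eqref{apriori} and Lemma~\ref{le:resV} give
$\frac d{dt}\|z\|_{L^2}^2\lesssim\|z\|_{L^2}^2+t^{2r}$.
Gronwall's lemma, applied from $t=0$, yields $\|z\|_{L^2}\lesssim t^r$.
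By~\eqref{interp}, $\|z\|_{H^m}\lesssim t^{r/2-m}$. Since $r$ is arbitrary, $(\mathrm P_0)$ holds.

\textbf{Step 2.} Assume $(\mathrm P_j)$. Set $\beta=\frac j4+\frac12$ and $\psi=\jp x^{2\beta}\jp{\delta x}^{-2\beta}$,
with $0<\delta\leq1$. Uniformly in $\delta$, we have $|\psi'|+|\psi'''|\lesssim\jp x^{j/2}$.
Since $\jp x\lesssim\jp y/t$, we also have $\psi|\Omega_x|\lesssim\psi+t^{-3-2\beta}$. Thus~\eqref{kato} gives
\[
\frac d{dt}\int\psi z^2\lesssim\int\psi z^2+t^{-3-2\beta}\|\jp x^{j/4}z\|_{H^1}^2+\|\jp x^\beta\E(V_N)\|_{L^2}^2
\lesssim\int\psi z^2+t^{2r},
\]
for any given $r$, provided that $N$ is large. For fixed $\delta$ the weight is bounded, so $\int\psi z^2\to0$ as
$t\downarrow0$. Applying Gronwall's lemma and then letting $\delta\to0$, we get $\|\jp x^\beta z\|_{L^2}\lesssim t^r$.
Now we use~\eqref{interp} with $\vartheta=\frac{j+1}{j+2}$, for which $\vartheta\beta=\frac{j+1}4$, together
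with~\eqref{apriori}. Since $r$ is arbitrary, $(\mathrm P_{j+1})$ follows.
\end{proof}

\subsection{Proof of~\eqref{main:time} and~\eqref{main:left}}

Let $N'>N$ be large. By Proposition~\ref{pr:left}, it suffices to prove~\eqref{main:time} with $S$ replaced by $V_{N'}$.
We have
\[
V_{N'}-V_N=\sum_{k=N+1}^{N'}t^{2k-\frac12}Y_k(y)+\zeta(y)(U_{2N'}-U_{2N}),
\]
and $|\pa_x^i(U_{2N'}-U_{2N})|\lesssim|x|^{-\frac52-2N-i}$ for $x\leq-\frac1t$. So the $m$-th derivative of each term is
$O(t^{2N+2-m})$ in $L^2$, which proves~\eqref{main:time}.

Similarly, for $x\leq-\frac1t$ and $N$ large, we write
\[
S-t^{-\frac12}Q(y+c_0)-U_n=(S-V_N)+(U_{2N}-U_n)+\sum_{k=1}^Nt^{2k-\frac12}Y_k(y)+(\zeta(y)-1)U_{2N}.
\]
The $m$-th derivatives of the first two terms are $O(|x|^{-\frac52-n-m})$. Those of the last two are
$O(t^{\frac32-m}e^{-|y|/2})$, because $\zeta(y)-1$ vanishes for $y\leq-1$. This proves~\eqref{main:left}.
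If $x\leq-\frac1t-1$, then $|y|\gtrsim\rho$ and the exponential terms are negligible.
So~\eqref{main:left2} follows from the case $n=3$ and from~\eqref{main:const}, which is proved in Section~\ref{s:const}.

\section{Space estimates on the right}\label{s:right}

\subsection{The approximate solution}

Let $\chi$ be a smooth function with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,+\infty)$. Set
\[
\wt V_N=V_N+\chi(t^{\frac12}y)(A_N-V_N).
\]
By~\eqref{match:right}, in the region $\Z$,
\be\label{VA}
t^{\frac12}(V_N-A_N)=\sum_{k=0}^Nt^{2k}(W_k-q_ke^{-y})+O(t^{N+1}e^{-y}),
\ee
and this relation may be differentiated with $\pa_y^m$ and $t\pa_t$. We also note that
\be\label{large}
\sigma\gtrsim\kappa^{\frac12}\qquad\text{for }y\geq t^{-\frac12}.
\ee
Indeed, if $t\kappa\leq2$ then $\sigma\geq y\geq(\kappa/2)^{1/2}$, and otherwise $\sigma\geq2\kappa^2$ with $\kappa\geq1/T$.

\begin{lemma}\label{le:tilde}
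For all $N,m\geq0$,
\begin{alignat}{2}
|\pa_x^m\wt V_N|&\lesssim t^{-\frac12-m}\min(1,e^{-y/2})&\qquad&\text{for }y\in\RR,\label{tilde1}\\
|\pa_x^m\E(\wt V_N)|&\lesssim\kappa^{3+m-N}e^{-\sigma}&&\text{for }y\geq0.\label{tilde2}
\end{alignat}
Moreover, for any $p\geq0$, if $N$ is large enough, then $\|S-\wt V_N\|_{H^m}\lesssim t^p$.
\end{lemma}

\begin{proof}
By~\eqref{symbol} and~\eqref{sigma}, $A_N$ satisfies the bound~\eqref{tilde1} on $y\geq0$. The function $V_N$ satisfies it
everywhere, and~\eqref{tilde1} follows. Since $\wt V_N-V_N$ is supported in $y\geq t^{-1/2}$, its $H^m$ norm is then
smaller than any power of $t$. Together with Proposition~\ref{pr:left}, this gives the last assertion.

We turn to~\eqref{tilde2}. In $\Z$, we use~\eqref{res:W}, Lemma~\ref{le:inner} and $\deg q_N\leq2N$ to find
\[
|\pa_y^m\G(\W_N)|\lesssim t^{2N+2}\jp y^{2N+1}e^{-y}\lesssim t^{N+1}e^{-y}.
\]
On $t^{-1/2}\leq y\leq2t^{-1/2}$, the sum in~\eqref{VA} is itself $O(t^{N+1}e^{-y})$, with its derivatives.
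So the same bound holds for $\pa_y^m\G(t^{1/2}\wt V_N)$, and~\eqref{tilde2} is proved in $\Z$.
For $y\geq2t^{-1/2}$, we have $\wt V_N=A_N$. The linear part of $\E(A_N)$ is estimated by~\eqref{res:A}.
For the nonlinear part, $|\pa_x^{m+1}(A_N^5)|\lesssim\kappa^{m+\frac72}e^{-5\sigma}$, and~\eqref{large} concludes the proof.
\end{proof}

\subsection{Estimates with exponential weights}

\begin{proposition}\label{pr:right}
Let $m,p\geq0$. For all $N$ large enough, $t\in(0,T]$ and $x\geq-\frac1t$,
\[
|\pa_x^m(S-\wt V_N)(t,x)|\lesssim\kappa^{-p}e^{-\sigma}.
\]
\end{proposition}

\begin{proof}
Let $n=m+1$, $z=S-\wt V_N$ and $\Omega=\sum_{i=0}^4S^i\wt V_N^{4-i}$. By~\eqref{W1} and~\eqref{tilde1}, there exists
$\gamma\in(0,\frac12]$, independent of $N$, such that
\be\label{zOmega}
|\pa_x^jz|\lesssim t^{-\frac12-j}\min(1,e^{-\gamma y}),\qquad|\pa_x^j\Omega|\lesssim t^{-2-j}\min(1,e^{-\gamma y}),
\qquad0\leq j\leq n.
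\ee
Set $M=(n+3)/\gamma$ and $r=2M+n+m+p+3$. We fix $N$ so large that, by Lemmas~\ref{le:resV} and~\ref{le:tilde},
\be\label{choiceN}
\|z\|_{H^n}+\|\E(\wt V_N)\|_{H^n(y<0)}\lesssim t^r,\qquad
\sum_{j\leq n}|\pa_x^j\E(\wt V_N)|\lesssim\kappa^{-r}e^{-\sigma}\quad\text{for }y\geq0.
\ee
Let $\mu\geq\mu_0$, where $\mu_0\geq1$ is large. \emph{All constants in the rest of the proof are independent of $\mu$.}
We set
\[
v=e^{\mu x}z,\qquad\K(t)=e^{\mu^3t-2\mu^2},\qquad t_0=\frac\gamma{2\mu},
\]
and we claim that
\be\label{claim}
\|v(t)\|_{H^n}\lesssim\mu^{-m-p}\K(t)\qquad\text{for }t\in[t_0,T].
\ee

\textbf{Step 1.} We prove two elementary inequalities:
\begin{alignat}{2}
t^r\mu^{M\mu t}e^{-\mu/t}&\lesssim\mu^{2M-r}\K(t),&&\label{K1}\\
\kappa^{-r}e^{\mu x-\sigma}&\lesssim\mu^{2-r}\kappa^{-2}\K(t)&\qquad&\text{for }y\geq0.\label{K2}
\end{alignat}
With $s=\mu t$, we have $e^{-\mu/t}=\K(t)\exp(-\mu^2(s-1)^2/s)$. This gives~\eqref{K1} directly if $s\leq2$.
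If $s\geq2$, then $(s-1)^2/s\geq s/4$. For $\mu_0$ large, the left-hand side of~\eqref{K1} is then at most
$T^re^{-\mu^2/4}\K(t)$.

Next, the relations $x=3t\kappa^2-4\kappa$ and $\sigma=2t\kappa^3-2\kappa^2$ give the identity
\be\label{legendre}
\mu x-\sigma=\mu^3t-2\mu^2-(\mu-\kappa)^2(t\mu+2t\kappa-2).
\ee
Since $t\kappa\geq1$, we obtain $e^{\mu x-\sigma}\leq\K(t)$, and so~\eqref{K2} holds where $\kappa\geq\mu/2$.
Where $\kappa\leq\mu/2$, we have $t\mu\geq2$, and~\eqref{legendre} provides an extra factor $e^{-\mu^2/2}$.
This proves~\eqref{K2}.

\textbf{Step 2.} By Lemma~\ref{le:first} and the superexponential decay of $A_N$, the function $v$ belongs to
$\mathcal C^1([t_0,T],H^j)$ for all $j$. It solves
\[
v_t+(\pa_x-\mu)^3v+(\pa_x-\mu)(\Omega v)=-e^{\mu x}\E(\wt V_N).
\]
Taking the scalar product with $v$ in $H^n$, and using Young's inequality,
\begin{align}
\frac12\frac d{dt}\|v\|_{H^n}^2&=\mu^3\|v\|_{H^n}^2-3\mu\|v_x\|_{H^n}^2+(\Omega v,v_x+\mu v)_{H^n}
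-(e^{\mu x}\E(\wt V_N),v)_{H^n}\nonumber\\
&\leq(\mu^3+1)\|v\|_{H^n}^2+\mu^2\|\Omega v\|_{H^n}^2+\|e^{\mu x}\E(\wt V_N)\|_{H^n}^2.\label{energy}
\end{align}

\emph{Control of the source.} Recall that $e^{\mu x}=e^{-\mu/t}e^{\mu ty}$. On $y<0$, we use
$e^{\mu x}\leq e^{-\mu/t}$, \eqref{choiceN} and~\eqref{K1}. On $y\geq0$, we use~\eqref{choiceN}, \eqref{K2} and
\[
\int_{y\geq0}\kappa^{-4}\,dx=\int_{1/t}^\infty2D\kappa^{-4}\,d\kappa\leq3t^3.
\]
Since $M\geq1$, this gives
\[
\|e^{\mu x}\E(\wt V_N)\|_{H^n}\lesssim\mu^{n+2M-r}\K(t)\leq\mu^{-m-p}\K(t).
\]

\emph{Control of the potential.} For $t\geq t_0$, we have $t^{-1}\lesssim\mu$. By~\eqref{zOmega} and the choice of $M$,
$|\pa_x^j\Omega|\lesssim\mu^{-1}$ on $y\geq M\log\mu$, for $j\leq n$. On $y\leq M\log\mu$, we have
$|\pa_x^j\Omega|\lesssim\mu^{2+j}$ and $e^{\mu x}\leq\mu^{M\mu t}e^{-\mu/t}$. By the Leibniz rule, \eqref{choiceN}
and~\eqref{K1},
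\[
\mu\|\Omega v\|_{H^n}\lesssim\|v\|_{H^n}+\mu^{n+3}\mu^{M\mu t}e^{-\mu/t}\|z\|_{H^n}
\lesssim\|v\|_{H^n}+\mu^{-m-p}\K(t).
\]

\emph{Control of the initial value.} At time $t_0$, we have $e^{\mu x}=e^{-2\mu^2/\gamma}e^{\gamma y/2}$. By~\eqref{zOmega}
and $\gamma\leq\frac12$,
\[
\|v(t_0)\|_{H^n}\lesssim\mu^ne^{-4\mu^2}\lesssim\mu^{-m-p}\K(t_0).
\]

Inserting these bounds in~\eqref{energy}, we see that $f=\|v\|_{H^n}^2/\K^2$ satisfies
$f'\lesssim f+\mu^{-2m-2p}$ and $f(t_0)\lesssim\mu^{-2m-2p}$. Gronwall's lemma proves~\eqref{claim}.

\textbf{Step 3.} Let $t\in(0,T]$ and $x\geq-\frac1t$. The points where $\kappa\leq\mu_0$ form a compact subset of
$(0,T]\times\RR$, on which there is nothing to prove. At any other point, we choose $\mu=\kappa(t,x)$.
Then $t\geq1/\mu\geq t_0$, and $e^{-\mu x}\K(t)=e^{-\sigma}$ by~\eqref{legendre}. By the Sobolev embedding and~\eqref{claim},
\[
|\pa_x^mz(t,x)|\lesssim\mu^me^{-\mu x}\|v(t)\|_{H^{m+1}}\lesssim\kappa^{-p}e^{-\sigma}.\qedhere
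\]
\end{proof}

\subsection{Proof of~\eqref{main:right} and~\eqref{main:right2}}

Let $N'>N$ be large. For $y\geq0$, we decompose
\be\label{decomp}
S-A_N=(S-\wt V_{N'})+(A_{N'}-A_N)+\big(1-\chi(t^{\frac12}y)\big)(V_{N'}-A_{N'}).
\ee
Note that $\kappa/D\geq1/(3T)$. By Proposition~\ref{pr:right} and~\eqref{symbol}, the $m$-th derivatives of the first two
terms are $O\big(\sqrt{\kappa/D}\,\kappa^{m-2N-2}e^{-\sigma}\big)$. The third term is supported in $\Z$.
By~\eqref{VA} and Lemma~\ref{le:inner}, its $m$-th derivative is $O\big(t^{-\frac12-m}(e^{-4y}+t^{N'+1}e^{-y})\big)$.
This proves~\eqref{main:right2}.

Now let $Q^\sharp(s)=Q(s+c_0)-q_0e^{-s}$. This function and its derivative are $O(e^{-5s})$ for $s\geq0$, and
\[
\sqrt{\kappa/D}\;Q(\sigma+c_0)=A_0+\sqrt{\kappa/D}\;Q^\sharp(\sigma).
\]
In $\Z$, \eqref{VA} and~\eqref{sigma} show that both $V_{N'}-A_{N'}$ and $\sqrt{\kappa/D}\,Q^\sharp(\sigma)$ are equal to
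$t^{-1/2}Q^\sharp(y)+O(t^{3/2}e^{-y})$. On the support of $\chi(t^{1/2}y)$, we have
$|Q^\sharp(\sigma)|\lesssim\kappa^{-2}e^{-\sigma}$ by~\eqref{large}. Thus~\eqref{decomp} with $N=0$ gives
\[
\big|S-\sqrt{\kappa/D}\;Q(\sigma+c_0)\big|\lesssim\sqrt{\kappa/D}\;\kappa^{-2}e^{-\sigma}.
\]
Since $Q(\sigma+c_0)\simeq e^{-\sigma}$ for $\sigma\geq0$, this is~\eqref{main:right}.

\section{Computation of the constants}\label{s:const}

It remains to prove~\eqref{main:const}. We use the centered variable $\eta=y+c_0$, in which $L$ and $\Lambda$ act when they
are applied to $Q$ or to the functions $P$, $R$, $P_o$ below. Let $F(\eta)=\int_0^\eta Q$, so that $F(\pm\infty)=\pm\alpha$.
Define $P$ by
\be\label{defP}
W_1(y)=-P(\eta)-\frac{c_0}2\Lambda Q(\eta).
\ee
Equation~\eqref{rec:W} with $k=1$ becomes $(LP)'=\Lambda Q$. So $P$ is the profile of~\cite{MMR1}, up to a multiple of $Q'$.
Integrating from $+\infty$,
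\be\label{LP}
LP=\frac\alpha2+h,\qquad\text{where}\quad h=\eta Q-\frac12F\quad\text{is odd}.
\ee
Letting $\eta\to-\infty$, we find $P(-\infty)=\alpha$. By~\eqref{Pi12}, $a_{0,0}=-\alpha$, and then~\eqref{rec:a} gives
$a_{1,0}=\frac{105}8\alpha$. We also record that $(P,Q)=-\frac12(LP,\Lambda Q)=\frac14\alpha^2$.

\subsection{Explicit integrals}

\begin{lemma}\label{le:contour}
We have $\int_0^\infty\eta\,QF\,d\eta=\frac12\int_0^\infty(\alpha^2-F^2)\,d\eta=\frac\pi4\alpha^2$.
\end{lemma}

\begin{proof}
The first equality is an integration by parts. The function $Q$ is holomorphic in the strip $|\operatorname{Im}\eta|<\frac\pi4$,
decays exponentially there, and has square root singularities at $\pm\frac{i\pi}4$. For real $s\neq0$,
\[
Q\big(s+\tfrac{i\pi}4\big)=(1-i\operatorname{sgn}s)\,g(s),\qquad g(s)=3^{\frac14}|2\sinh2s|^{-\frac12}.
\]
Moving the integrals $\int Q=2\alpha$ and $\int\eta Q=0$ to the line $\operatorname{Im}\eta=\frac\pi4$, we get $\int g=2\alpha$
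and $\int|s|g=\frac\pi4\int g=\frac\pi2\alpha$. For $s>0$, we have $F(s+\frac{i\pi}4)=\alpha-(1-i)\int_s^\infty g$.
Since $(1-i)^2$ is purely imaginary,
\[
\operatorname{Re}\big(\alpha^2-F^2(s+\tfrac{i\pi}4)\big)=2\alpha\int_s^\infty g,
\]
and the left-hand side is even in $s$. Moving the contour once more,
$\int_\RR(\alpha^2-F^2)=4\alpha\int_0^\infty sg(s)\,ds=\pi\alpha^2$.
\end{proof}

\begin{lemma}\label{le:J}
We have
\[
\int(P-\alpha\one_{\eta<0})\,d\eta=-\frac32\alpha,\qquad
\int(P\,LP-\alpha^2\one_{\eta<0})\,d\eta=-\Big(\frac32+\frac{3\pi}8\Big)\alpha^2.
\]
\end{lemma}

\begin{proof}
Write $P=\frac\alpha2R+P_o$, with $R$ even and $P_o$ odd. By~\eqref{LP}, $LR=1$ and $LP_o=h$.
At $+\infty$, $R\to1$ and $P_o\to-\frac\alpha2$. The two integrals are respectively equal to
\be\label{fold}
\alpha\int_0^\infty(R-1)\qquad\text{and}\qquad
\frac{\alpha^2}2\int_0^\infty(R-1)+2\int_0^\infty\Big(hP_o-\frac{\alpha^2}4\Big).
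\ee
For $f=R$ or $f=P_o$, let $Z=f'Q'-fQ''$. Since $LQ'=0$, we have $Z=\int_\eta^\infty Q'Lf$, and
\be\label{wronski}
f\,Lf=(Z/Q')^2-(fZ/Q')'\qquad\text{on }\eta>0.
\ee
Recall that $Q'=-Q\tanh2\eta$ and $Q''(0)=-2Q(0)$.

For $f=R$, we have $Z=-Q$. Evaluating at $\eta=0$ gives $R(0)=-\frac12$, and~\eqref{wronski} reads
$R-1=-\big((R+\frac12)\coth2\eta\big)'$. As $R$ is smooth and even, we obtain $\int_0^\infty(R-1)=-\frac32$.

For $f=P_o$, we use $h'=\Lambda Q$ and $Q\Lambda Q=\frac12(\eta Q^2)'$ to find $Z=\frac12QG$, where $G=F-\eta Q$.
Thus $Z/Q'=-\frac12G\coth2\eta$, and~\eqref{wronski} gives
\[
\int_0^\infty\Big(hP_o-\frac{\alpha^2}4\Big)=\frac14\int_0^\infty(G^2\coth^22\eta-\alpha^2)-\frac{\alpha^2}4.
\]
Now $\coth^22\eta=(\eta-\frac12\coth2\eta)'$ and $G'=-\eta Q'$. Integrating by parts, and using Lemma~\ref{le:contour},
\begin{align*}
\int_0^\infty(G^2\coth^22\eta-\alpha^2)&=-\frac{\alpha^2}2+\int_0^\infty G\,(2\eta^2Q'+\eta Q)\\
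&=-\frac{\alpha^2}2-3\int_0^\infty\eta Q\,(G+\eta Q)=-\Big(\frac12+\frac{3\pi}4\Big)\alpha^2.
\end{align*}
So $\int_0^\infty(hP_o-\frac14\alpha^2)=-(\frac38+\frac{3\pi}{16})\alpha^2$, and we conclude by~\eqref{fold}.
\end{proof}

\subsection{Proof of~\eqref{main:const}}

We derive two linear relations between $c_0$ and $a_{0,1}$.

\textbf{Step 1.} The first one comes from the matching. Integrating~\eqref{rec:W} with $k=2$ from $+\infty$,
\[
W_2''-W_2+[W^5]_2=yW_1+\frac52\int_y^\infty W_1.
\]
As $y\to-\infty$, we have $\int_y^\infty W_1=\alpha y+I+o(1)$, where $I=\int(W_1+\alpha\one_{y<0})\,dy$.
Hence $\Pi_2=-\frac32\alpha y-\frac52I$. Since $y<0$ means $\eta<c_0$, \eqref{defP} and Lemma~\ref{le:J} give
$I=\frac32\alpha+\frac12c_0\alpha+c_0\alpha$. By~\eqref{Pi12},
\be\label{rel1}
a_{0,1}=-\frac{15}4(1+c_0)\,\alpha.
\ee

\textbf{Step 2.} The second one comes from the conservation laws. Let
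$\mathcal F(w)=\int(\frac12w_y^2+\frac12w^2-\frac16w^6)\,dy$. Since $S$ has the mass of $Q$ and $E(Q)=0$,
\[
\mathcal F(W)-\mathcal F(W_0)=\tau E(S),
\]
where $E(S)$ does not depend on $t$. Let $\varepsilon=W-W_0$. By~\eqref{main:time} with $N=1$,
\[
\varepsilon=\tau W_1+\zeta\,(\wt U+\alpha\tau)+O_{H^1}(\tau^2),\qquad
\wt U=-\alpha\tau(1-\tau y)^{-\frac32}+a_{0,1}\tau^2(1-\tau y)^{-\frac72}.
\]
On $y<0$, we have $|\wt U+\alpha\tau|\lesssim\tau^2\jp y$ and $\|\wt U_y\|_{L^2(y<0)}\lesssim\tau^{3/2}$.
Also $\|\varepsilon\|_{L^\infty}\lesssim\tau$ and $\|\varepsilon\|_{L^2}\lesssim\tau^{1/2}$.
Since $W_0$ is a critical point of $\mathcal F$, it follows that
\[
2\tau E(S)=\int(\varepsilon_y^2+\varepsilon^2-5W_0^4\varepsilon^2)+O(\tau^3)
=\int\varepsilon^2+\tau^2\int\big((W_1')^2-5W_0^4W_1^2\big)+O(\tau^{\frac52}).
\]
Next, $\varepsilon=\one_{y<0}\wt U+\tau(W_1+\alpha\one_{y<0})+O_{L^2}(\tau^2)$, and $W_1+\alpha\one_{y<0}$ decays exponentially.
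Therefore,
\begin{align*}
\int\varepsilon^2&=\int_{y<0}\wt U^2+\tau^2\int(W_1^2-\alpha^2\one_{y<0})+O(\tau^{\frac52}),\\
\int_{y<0}\wt U^2&=\frac{\alpha^2}2\tau-\frac\alpha2a_{0,1}\tau^2+O(\tau^3).
\end{align*}
At order $\tau$, we recover the value $E(S)=\frac14\alpha^2$ found in~\cite{CM1}. At order $\tau^2$, we obtain
\[
\frac\alpha2a_{0,1}=\int\big((W_1')^2+W_1^2-5W_0^4W_1^2-\alpha^2\one_{y<0}\big)\,dy.
\]
By~\eqref{defP}, $L\Lambda Q=-2Q$ and $(Q,\Lambda Q)=0$, the right-hand side equals
\[
\int(P\,LP-\alpha^2\one_{\eta<0})\,d\eta-2c_0(P,Q)-c_0\alpha^2.
\]
Using Lemma~\ref{le:J} and $(P,Q)=\frac14\alpha^2$, we conclude that
\be\label{rel2}
a_{0,1}=-\Big(3+\frac{3\pi}4+3c_0\Big)\alpha.
\ee
Relations~\eqref{rel1} and~\eqref{rel2} give $c_0=\pi-1$ and $a_{0,1}=-\frac{15\pi}4\alpha$.
Theorems~\ref{th:time} and~\ref{th:space} are proved.

\begin{thebibliography}{99}

\bibitem{CKCKK} S.~J.~Chapman, M.~Kavousanakis, E.~G.~Charalampidis, I.~G.~Kevrekidis and P.~G.~Kevrekidis,
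Self-similar blow-up solutions in the generalized Korteweg--de Vries equation: spectral analysis, normal form and
asymptotics, arXiv:2310.13770.

\bibitem{CM1} V.~Combet and Y.~Martel, Sharp asymptotics for the minimal mass blow up solution of the critical gKdV
equation, \emph{Bull. Sci. Math.} \textbf{141} (2017), 20--103; arXiv:1602.03519.

\bibitem{CM2} V.~Combet and Y.~Martel, Construction of multi-bubble solutions for the critical gKdV equation,
\emph{SIAM J. Math. Anal.} \textbf{50} (2018); arXiv:1706.09870.

\bibitem{ILP} P.~Isaza, F.~Linares and G.~Ponce, On decay properties of solutions of the $k$-generalized KdV equation,
\emph{Comm. Math. Phys.} \textbf{324} (2013), 129--146.

\bibitem{KPST} T.~Kappeler, P.~Perry, M.~Shubin and P.~Topalov, Solutions of mKdV in classes of functions unbounded at
infinity, \emph{J. Geom. Anal.} \textbf{18} (2008), 443--477.

\bibitem{Kato} T.~Kato, On the Cauchy problem for the (generalized) Korteweg--de Vries equation, in \emph{Studies in
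applied mathematics}, Adv. Math. Suppl. Stud. \textbf{8}, Academic Press, 1983, 93--128.

\bibitem{KPV} C.~E.~Kenig, G.~Ponce and L.~Vega, Well-posedness and scattering results for the generalized
Korteweg--de Vries equation via the contraction principle, \emph{Comm. Pure Appl. Math.} \textbf{46} (1993), 527--620.

\bibitem{Ma} N.~Manatova, Full range of infinite point blow-up exponents for the critical generalized KdV equation,
arXiv:2511.13538.

\bibitem{MMR1} Y.~Martel, F.~Merle and P.~Rapha\"el, Blow up for the critical generalized Korteweg--de Vries equation.
I: Dynamics near the soliton, \emph{Acta Math.} \textbf{212} (2014), 59--140.

\bibitem{MMR2} Y.~Martel, F.~Merle and P.~Rapha\"el, Blow up for the critical gKdV equation. II: Minimal mass dynamics,
\emph{J. Eur. Math. Soc.} \textbf{17} (2015), 1855--1925.

\bibitem{MMR3} Y.~Martel, F.~Merle and P.~Rapha\"el, Blow up for the critical gKdV equation. III: Exotic regimes,
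\emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} \textbf{14} (2015), 575--631.

\bibitem{MP} Y.~Martel and D.~Pilod, Continuum of finite point blowup rates for the critical generalized
Korteweg--de Vries equation, arXiv:2601.20801.

\bibitem{W} M.~I.~Weinstein, Nonlinear Schr\"odinger equations and sharp interpolation estimates,
\emph{Comm. Math. Phys.} \textbf{87} (1983), 567--576.

\end{thebibliography}

\end{document}
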